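\documentclass[a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{indentfirst}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{thmintro}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Uniform Pricing for a Unit-Demand Buyer\\via Elementary Arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When should a seller of $n$ substitutes charge the same price for all of them? Hashimoto, Kuwahara and Nonaka (2025) showed that, for a unit-demand buyer with i.i.d.\ values uniform on $[c,c+1]$, this is optimal exactly when $c$ is at most an explicit threshold. Their proof uses strong duality and an induction on the number of items. We give a short proof that needs only integration by parts and the volume of a simplex. Below the threshold, we condition on everything except the largest value and the range of the values. This leaves a problem on a triangle, whatever the number of items, and it also shows that the optimum is unique. Above the threshold, adding one slightly discounted lottery raises revenue. We also give a short, self-contained proof of their other theorem, which concerns powers of a scale-monotone distribution.
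\end{abstract}

\section{Introduction}

A seller with one item and one buyer can do no better than post a price \citep{myerson,rz}. With several items, lotteries can be profitable even when the buyer wants only one item \citep{than}, and it is usually hard to prove that a given menu is optimal. Exact results for an arbitrary number of items are scarce.

\citet{hkn}, henceforth HKN, obtained two such results on \emph{uniform pricing}, the mechanism that offers every item at one common price. The first is a sufficient condition for a family of independent distributions, which they derive from the pure bundling theorem of \citet{hh}. The second, which occupies most of their paper, is an exact characterization for values uniform on $[c,c+1]$.

HKN prove the characterization through the strong duality of \citet{ddt} and \citet{kf}. For sufficiency, they push a measure onto the upper faces of the cube, compute its density, and establish a stochastic dominance relation by induction on $n$. For necessity, they show that no dual solution can satisfy complementary slackness. We prove both results directly from the incentive constraints, without appeal to any duality, dominance or bundling theorem.

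\subsection{Our results}

The two theorems below are due to HKN, apart from the uniqueness assertion. Our contribution is their proofs. Throughout, $n\ge2$.

\begin{thmintro}
Let $F$ be scale-monotone, and let the values be independent with CDFs $F^{\alpha_1},\dots,F^{\alpha_n}$, where all $\alpha_i>0$. Then some uniform price maximizes revenue among all mechanisms.
\end{thmintro}

The proof splits the type space into explicit curves. On each curve, adding up a finite chain of incentive constraints bounds revenue by that of the best uniform price.

\begin{thmintro}
Let the values be i.i.d.\ uniform on $[c,c+1]$, $c\ge0$, and let $p(c)$ be the best uniform price. The equation $(n+1)(c+1-p(c))=c+1$ has exactly one solution $c^*\in(0,n)$. Uniform pricing is optimal if and only if $c\le c^*$, and it is then the only optimal mechanism up to null sets.
\end{thmintro}

For sufficiency, we write the type as $t=s\one-r\theta$, where $s$ is the largest value and $r$ is the range. The vector $\theta$ is independent of $(s,r)$, so we may hold it fixed. The number of items then enters only through a weight $r^{n-2}$ on a triangle. The gain over uniform pricing is bounded by a one-dimensional integral, whose sign can be read off. This step replaces both the density computation and the induction of HKN.

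For necessity, we add to the menu an equal-probability lottery at a small discount. To leading order, the revenue from new customers and the discounts paid to existing ones are in the ratio $p:n(c+1-p)$. This ratio equals one exactly at $c^*$.

\subsection{Related work}

The closest work is HKN, and we know of no other proof of Theorem~\ref{thm:uniform} for general $n$. Two ideas in our sufficiency proof are present in theirs: comparing a type with the point of the upper boundary on the same diagonal line, and exploiting a weight that changes sign once. Indeed, our function $k$ in Section~\ref{sec:suff} equals $c+1$ minus the density of their pushed measure. The two-item case was solved by \citet{pavlov} and extended to rectangles by \citet{tsn}, who also work with diagonal lines. Improving on fixed prices by a discounted lottery goes back to \citet{than}. A counterpart of our lottery appears in HKN as a test function of $\sum_it_i$, which they use to rule out dual solutions.

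Expressing revenue through the buyer's utility and integrating by parts is standard \citep{rochet,mm,mv}. \citet{armstrong} treats each ray from the origin separately, and \citet{afhh} use rays to solve the case $c=0$. We use planes through the diagonal instead. A general flow duality for multi-item screening is developed by \citet{zhong}.

For Theorem~\ref{thm:general}, the decomposition into ratio-monotone curves is the strategy of \citet{hh}, and Lemma~\ref{lem:curve} is the one-curve case of their theorem. That downward incentive constraints suffice for such results is shown in much greater generality by \citet{yangcostly,yangfrontiers}. We supply an explicit decomposition and a direct proof of the lemma.

\section{Model}

One buyer has values $t=(t_1,\dots,t_n)\in T=[\underline v,\overline v]^n$, where $0\le\underline v<\overline v<\infty$, and consumes at most one item. A mechanism is a measurable pair $(a,P)$. Here $a(t)\in\mathbb R^n_{\ge0}$, with $\sum_ia_i(t)\le1$, lists the probabilities of receiving each item, and $P(t)$ is the payment. The buyer's utility is $u(t)=a(t)\cdot t-P(t)$. We require individual rationality and incentive compatibility:
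\begin{align}
u(t)&\ge0 &&\text{for all }t\in T,\tag{IR}\\
u(t')&\ge a(t)\cdot t'-P(t)=u(t)+a(t)\cdot(t'-t) &&\text{for all }t,t'\in T.\tag{IC}
\end{align}
Letting the buyer choose from a finite menu that includes buying nothing always gives such a mechanism. The seller maximizes $\E[P(t)]$.

We write $\one=(1,\dots,1)$, $x_+=\max\{x,0\}$, and $\I\{\cdot\}$ for an indicator. Let $s=\max_it_i$. The uniform price $x$ gives the buyer utility $(s-x)_+$ and earns
\[
R(x)=x\Pr[s\ge x].
\]
In both settings below, $R$ is continuous and attains its maximum $R^*$.

\section{The result for general distributions}\label{sec:general}

Let $F$ be a continuous, strictly increasing CDF on $[\underline v,\overline v]$ with $F(\underline v)=0$.

\begin{dfn}[HKN]
$F$ is scale-monotone if, for each $\omega\in(\underline v/\overline v,1)$, the ratio $F(\omega x)/F(x)$ is non-increasing on $(\underline v/\omega,\overline v]$.
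\end{dfn}

\begin{thm}\label{thm:general}
Let $F$ be scale-monotone, and let $t_1,\dots,t_n$ be independent with CDFs $F^{\alpha_1},\dots,F^{\alpha_n}$, where all $\alpha_i>0$. Then every mechanism earns at most $R^*$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:general}.
\end{proof}

For $U[c,c+1]$ with $c>0$, the ratio $(\omega x-c)/(x-c)$ is strictly increasing, so that case needs a different argument.

\section{The result for the $U[c,c+1]$ case}

\subsection{Result by direct comparison}

Let $t$ be uniform on $T=[c,c+1]^n$, where $c\ge0$. For $x\in[c,c+1]$ we have $R(x)=x(1-(x-c)^n)$, and hence
\begin{equation}\label{eq:Rprime}
R'(x)=1-(n+1)(x-c)^n-nc(x-c)^{n-1}.
\end{equation}
This derivative decreases strictly from $1$ to $-n(c+1)$. The best uniform price $p=p(c)$ is therefore its unique zero, and $c<p<c+1$.

\begin{thm}\label{thm:uniform}
The equation $(n+1)(c+1-p(c))=c+1$ has exactly one solution $c^*\in(0,n)$. Uniform pricing is optimal if and only if $c\in[0,c^*]$, and it is then the only optimal mechanism up to null sets.
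\end{thm}

The theorem follows from Propositions~\ref{prop:cstar}, \ref{prop:suff} and~\ref{prop:nec}. The first shows that $c\le c^*$ is equivalent to
\begin{equation}\label{eq:cond}
(n+1)(c+1-p)\ge c+1,\qquad\text{that is,}\qquad p\le n(c+1-p).
\end{equation}
The other two show that \eqref{eq:cond} is sufficient and necessary.

\subsection{Analysis of $c^*$}\label{sec:cstar}

\begin{prop}\label{prop:cstar}
The equation $(n-c)^{n-1}(n+(n-1)c)=(n+1)^{n-1}$ has exactly one root $c^*$ in $(0,n)$. For every $c\ge0$, the number $(n+1)(c+1-p(c))-(c+1)$ has the same sign as $c^*-c$.
\end{prop}
\begin{proof}
See Appendix~\ref{app:cstar}.
\end{proof}

For instance, $c^*=1$ when $n=2$, and $c^*=(11-\sqrt{33})/4$ when $n=3$.

\subsection{Reduction to a triangle}

Put
\[
s=\max_it_i,\qquad r=s-\min_it_i,\qquad \theta=\frac{s\one-t}{r}\in[0,1]^n,
\]
ignoring the null event $r=0$. Given the largest and smallest values and their positions, the other $n-2$ values are i.i.d.\ uniform between them. Hence $\theta$ is independent of $(s,r)$. The pair $(s,r)$ has the usual density $n(n-1)r^{n-2}$ on the triangle
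\[
\Delta=\{(s,r):0\le r\le1,\ c+r\le s\le c+1\}.
\]

Fix a mechanism and a value of $\theta$. On $\Delta$, define the buyer's extra utility relative to the uniform price $p$:
\[
w(s,r)=u(s\one-r\theta)-(s-p)_+.
\]

\begin{lem}\label{lem:parts}
The function $w$ is Lipschitz. Conditional on $\theta$, the expected payment exceeds $R(p)$ by
\begin{equation}\label{eq:gain}
D=n(n-1)\int_0^1\Big[(c+1)\,w(c+1,r)-c\,w(c+r,r)-(n+1)\int_{c+r}^{c+1}w(s,r)\,ds\Big]r^{n-2}\,dr.
\end{equation}
\end{lem}
\begin{proof}
Let $U(s,r)=u(s\one-r\theta)$. By (IC), $U$ has the bounded subgradient $(a\cdot\one,-a\cdot\theta)$ at every point. So $U$ is convex and Lipschitz, and this subgradient is its gradient almost everywhere. The payment $a\cdot(s\one-r\theta)-U$ thus equals $sU_s+rU_r-U$ almost everywhere. The same formula holds for uniform pricing, with $(s-p)_+$ in place of $U$. Subtracting,
\[
D=n(n-1)\iint_\Delta(sw_s+rw_r-w)\,r^{n-2}\,ds\,dr.
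\]
Now substitute
\begin{align*}
\int_{c+r}^{c+1}sw_s\,ds&=(c+1)\,w(c+1,r)-(c+r)\,w(c+r,r)-\int_{c+r}^{c+1}w\,ds,\\
\int_0^{s-c}r^{n-1}w_r\,dr&=(s-c)^{n-1}w(s,s-c)-(n-1)\int_0^{s-c}w\,r^{n-2}\,dr,
\end{align*}
and put $s=c+r$ in the boundary term of the second line. This gives \eqref{eq:gain}.
\end{proof}

\subsection{Proof of sufficiency}\label{sec:suff}

\begin{prop}\label{prop:suff}
If \eqref{eq:cond} holds, every mechanism earns at most $R(p)$. Equality holds only for mechanisms that agree almost everywhere with the uniform price $p$.
\end{prop}
\begin{proof}
Fix $\theta$. We show that $D\le0$. Write $q=p-c$, and let
\[
g(r)=w(c+1,r).
\]
By (IC) and $a\ge0$, utility is non-decreasing in $t$. Since $\theta\ge0$, the function $g$ is non-increasing. Moreover,
\begin{equation}\label{eq:lower}
w(s,r)\ge g(r)\,\I\{s\ge p\}\qquad\text{on }\Delta.
\end{equation}
For $s<p$ this is (IR). For $s\ge p$ it follows from (IC) and $a\cdot\one\le1$: lowering all values by $c+1-s$ lowers utility by at most $c+1-s$.

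Insert \eqref{eq:lower} into the two negative terms of \eqref{eq:gain}. We obtain
\begin{equation}\label{eq:bound}
D\le n(n-1)\int_0^1g(r)\,k(r)\,r^{n-2}\,dr,\qquad
k(r)=\begin{cases}c+1-(n+1)(1-q)&\text{if }r<q,\\(n+1)r-n&\text{if }r\ge q.\end{cases}
\end{equation}
The weight $k$ has mean zero, by the first-order condition for $p$:
\begin{align*}
n(n-1)\int_0^1k(r)\,r^{n-2}\,dr
&=nq^{n-1}\big(c-n+(n+1)q\big)+(n^2-1)(1-q^n)-n^2(1-q^{n-1})\\
&=(n+1)q^n+ncq^{n-1}-1=-R'(p)=0.
\end{align*}
Condition \eqref{eq:cond} says precisely that $k\le0$ on $[0,q)$. It also gives $(n+1)q\le n-c$, so $q\le r_0:=n/(n+1)$. Thus $k\le0$ on $[0,r_0]$ and $k\ge0$ on $[r_0,1]$. As $g$ is non-increasing,
\begin{equation}\label{eq:cross}
\int_0^1g(r)\,k(r)\,r^{n-2}\,dr=\int_0^1\big(g(r)-g(r_0)\big)\,k(r)\,r^{n-2}\,dr\le0.
\end{equation}
Hence $D\le0$, and averaging over $\theta$ proves the revenue bound.

If the revenue equals $R(p)$, then $D=0$ for almost every $\theta$. For such $\theta$, equality in \eqref{eq:bound} makes \eqref{eq:lower} an equality almost everywhere. Continuity of $w$ across the line $s=p$ then forces $g=0$ on $[0,q]$. Equality in \eqref{eq:cross} makes $g$ constant on $[q,1]$. So $g\equiv0$ and $w\equiv0$. Therefore $u(t)=(\max_it_i-p)_+$, and this determines $a=\nabla u$ and $P$ almost everywhere.
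\end{proof}

\subsection{Proof of necessity}

\begin{prop}\label{prop:nec}
If \eqref{eq:cond} fails, some menu earns strictly more than $R(p)$.
\end{prop}
\begin{proof}
Take $0<\delta<p-c$. Keep every item on sale at price $p$, and also offer the lottery $(1/n,\dots,1/n)$ at price $p-\delta/n$. Apart from a null set of ties, the buyer takes the lottery exactly when $\frac1n\sum_jt_j-p+\delta/n>(s-p)_+$, that is, when
\[
\sum_{j=1}^n\big(\max\{s,p\}-t_j\big)<\delta.
\]
All other types behave as before. The inequality forces every $t_j>p-\delta>c$, so the lower faces of $T$ do not cut the two regions described next.
\begin{itemize}
\item Lottery buyers with $s<p$ are new customers, and each pays $p-\delta/n$. They form a simplex of volume $\delta^n/n!$.
\item Lottery buyers with $s>p$ each pay $\delta/n$ less than before. Such a type is specified by its favorite item $i$, its value $t_i\in(p,c+1]$, and $n-1$ non-negative gaps $t_i-t_j$ with sum less than $\delta$. These types have total volume $n(c+1-p)\,\delta^{n-1}/(n-1)!$.
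\end{itemize}
Revenue therefore changes by
\[
\Big(p-\frac\delta n\Big)\frac{\delta^n}{n!}-\frac\delta n\cdot n(c+1-p)\frac{\delta^{n-1}}{(n-1)!}
=\frac{\delta^n}{n!}\Big(p-n(c+1-p)-\frac\delta n\Big).
\]
When $p>n(c+1-p)$, this is positive for small $\delta$.
\end{proof}

\section{Conclusion}

For values uniform on $[c,c+1]$, the optimality of uniform pricing comes down to a single test: whether a slightly discounted equal-probability lottery is profitable. If it is not, then no other mechanism improves on the uniform price, even for a seller who observes $\theta$. Theorem~\ref{thm:general} is proved in the same spirit, by conditioning on a description of the type that is independent of its largest value. We have not revisited HKN's numerical experiments or their results on how $c^*$ varies with $n$.

\section{Appendix}

\subsection{Omitted proof in Section~\ref{sec:general}}\label{app:general}

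We first treat types that lie on one curve.

\begin{lem}\label{lem:curve}
Let $s$ be a random variable in $(\underline v,\overline v]$, and let $R^*=\sup_xx\Pr[s\ge x]$. Let $\tau:(\underline v,\overline v]\to T$ satisfy $\max_i\tau_i(x)=x$, with each ratio $\tau_i(x)/x$ non-decreasing in $x$. Then $\E[P(\tau(s))]\le R^*$ for every mechanism.
\end{lem}
\begin{proof}
Abbreviate $u(\tau(x))$ and $P(\tau(x))$ to $u(x)$ and $P(x)$. Note that $P(x)\le u(x)+P(x)\le x$. If $x\le y$, then $\tau(y)\ge(y/x)\tau(x)$, so (IC) gives $u(y)\ge(y/x)u(x)+(y/x-1)P(x)$. Consequently,
\begin{equation}\label{eq:chain}
\frac{u(y)+z}{y}\ge\frac{u(x)+z}{x}\qquad\text{whenever }x\le y\text{ and }z\le P(x).
\end{equation}

Fix $\varepsilon>0$, and let $A_1\supset\dots\supset A_m$ be the non-empty sets among $A_j=\{x:P(x)\ge j\varepsilon\}$, $j\ge1$. We claim that
\begin{equation}\label{eq:sum}
\sum_{j=1}^m\frac{\varepsilon}{x_j}\le1\qquad\text{for any choice of }x_j\in A_j.
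\end{equation}
This is trivial if $m=0$. Otherwise, replacing $x_j$ by $\min_{i\ge j}x_i\in A_j$ can only increase the sum, so assume $x_1\le\dots\le x_m$. Put $h_j=(u(x_j)+j\varepsilon)/x_j$. Then $h_1\ge\varepsilon/x_1$ by (IR), and $h_{j+1}\ge h_j+\varepsilon/x_{j+1}$ by \eqref{eq:chain} with $z=j\varepsilon$. Finally, $h_m\le(u(x_m)+P(x_m))/x_m\le1$. This proves \eqref{eq:sum}.

Let $b_j=\inf A_j\ge j\varepsilon$. Letting $x_j\to b_j$ in \eqref{eq:sum}, we conclude that
\[
\E[P(s)]\le\varepsilon+\varepsilon\sum_{j=1}^m\Pr[s\in A_j]
\le\varepsilon+\varepsilon\sum_{j=1}^m\Pr[s\ge b_j]
\le\varepsilon+\sum_{j=1}^m\frac{\varepsilon R^*}{b_j}\le\varepsilon+R^*.
\]
Since $\varepsilon>0$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The variables $-\ln F(t_i)$ are independent exponentials with rates $\alpha_i$, and their minimum is $-\ln F(s)$. By memorylessness, the vector of their excesses over the minimum is independent of the minimum. Hence the vector $\xi$ with entries $\xi_i=F(t_i)/F(s)\in(0,1]$ is independent of $s$.

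Fix $\xi$. Then $t=\tau(s)$, where $\tau_i(x)=F^{-1}(\xi_iF(x))$. Since $\max_i\xi_i=1$, we have $\max_i\tau_i(x)=x$. If $\xi_i=1$, the ratio $\tau_i(x)/x$ is constant. If $\xi_i<1$, take $x<y$ and put $\omega=\tau_i(x)/x$, so that $\underline v<\omega x<x$. Scale-monotonicity gives
\[
\frac{F(\omega y)}{F(y)}\le\frac{F(\omega x)}{F(x)}=\xi_i,
\]
which means $\tau_i(y)/y\ge\omega$. Lemma~\ref{lem:curve} now yields $\E[P(t)\mid\xi]\le R^*$. Averaging over $\xi$ completes the proof.
\end{proof}

\subsection{Omitted proof in Subsection~\ref{sec:cstar}}\label{app:cstar}

\begin{proof}[Proof of Proposition~\ref{prop:cstar}]
Let $H(c)=(n-c)^{n-1}(n+(n-1)c)$. On $(0,n)$,
\[
H'(c)=-n(n-1)\,c\,(n-c)^{n-2}<0.
\]
Also $H(n)=0$ and $H(0)=n^n>(n+1)^{n-1}$. The last inequality says that $(1+1/n)^{n-1}<n$, which holds because the left side is $3/2$ for $n=2$ and is always less than $e$. So $H(c)=(n+1)^{n-1}$ has exactly one root $c^*$ in $(0,n)$.

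Put $x=n(c+1)/(n+1)$. Then
\[
(n+1)(c+1-p)-(c+1)=(n+1)(x-p),\qquad x-c=\frac{n-c}{n+1}.
\]
If $c\ge n$, then $x\le c<p$, so $x-p$ and $c^*-c$ are both negative. If $c<n$, then $x\in(c,c+1)$, and $x-p$ has the sign of $-R'(x)$. By \eqref{eq:Rprime},
\[
-R'(x)=\frac{H(c)}{(n+1)^{n-1}}-1,
\]
which has the sign of $c^*-c$.
\end{proof}

\end{document}
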